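# Universal targets for edge-coloured graphs: a proof of the Guśpiel–Gutowski conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_{\mathcal F}(k)$ be the least order of a $k$-edge-coloured graph to which every $k$-edge-colouring of every graph in a class $\mathcal F$ has a homomorphism. Guśpiel and Gutowski conjectured that $\lambda_{\mathcal F}(k)=\Theta(k^{D})$ whenever it is finite, where $D$ is the density of $\mathcal F$. We prove this in a stronger form:
$$k^D\le\lambda_{\mathcal F}(k)\le Cr^{21}k^D\qquad\text{for all }k\ge2,$$
where $r$ bounds the acyclic chromatic number in $\mathcal F$ and $C$ is absolute. The same holds for coloured mixed graphs. For fixed $k$ and maximum degree $\Delta$ we obtain $O(\Delta^4k^{\Delta/2})$, which halves the exponent of the known bounds as $\Delta\to\infty$. In particular, the largest oriented chromatic number of a graph of maximum degree $\Delta$ is $2^{\Delta/2+O(\log\Delta)}$.

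## 1. Introduction

Graphs are finite and simple, $k\ge2$ is an integer, and $\log$ has base 2. Edge colourings need not be proper. A homomorphism of edge-coloured graphs is a vertex map that sends each edge to an edge of the same colour.

A $k$-edge-coloured graph $H$ is a *universal target* for $\mathcal F$ if every $k$-edge-colouring of every graph in $\mathcal F$ has a homomorphism to $H$. The least order of such an $H$ is $\lambda_{\mathcal F}(k)$.

The *density* $D(G)$ is the maximum of $|E(G')|/|V(G')|$ over nonempty subgraphs $G'$ of $G$, and $D(\mathcal F)=\sup_{G\in\mathcal F}D(G)$. The *acyclic chromatic number* $\chi_a(G)$ is the least number of colours in a proper vertex colouring in which any two classes induce a forest. Summing over pairs of classes gives $D(G)\le\chi_a(G)-1$.

An *$(m,n)$-mixed graph* [18] is obtained from a graph by making each edge either an arc with one of $m$ colours or an undirected edge with one of $n$ colours. Each edge thus has $k=2m+n$ possible states. Homomorphisms preserve colours and directions. The chromatic number of a mixed graph is the least order of a mixed graph to which it maps. For $(m,n)=(1,0)$ this is the *oriented chromatic number* $\chi_o$.

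### Previous results

**Fixed class, growing $k$.** Alon and Marshall [1] proved $\lambda_{\mathcal F}(k)\le rk^{r-1}$ when $\chi_a\le r$ throughout $\mathcal F$. Nešetřil and Raspaud [18] extended this to mixed graphs.

Guśpiel and Gutowski [13] proved that $\lambda_{\mathcal F}(k)$ is finite exactly when such an $r$ exists. With $d=\lceil D(\mathcal F)\rceil$, they showed
$$k^{D(\mathcal F)}\le\lambda_{\mathcal F}(k)\le 8dr^4\binom{8dr^4}{d}k^{d}.$$
They conjectured that $\lambda_{\mathcal F}(k)=\Theta(k^{D(\mathcal F)})$. They also suggested that the constant could be improved, and asked about mixed graphs. Guśpiel [12] proved the conjecture for rational $D(\mathcal F)$. To my knowledge the general case has remained open.

**Fixed $k$, growing degree.** Let $\mathcal G_\Delta$ be the class of graphs of maximum degree at most $\Delta$. In 1997 Kostochka, Sopena and Zhu [17] showed that the maximum of $\chi_o$ over orientations of graphs in $\mathcal G_\Delta$ lies between $2^{\Delta/2}$ and $2\Delta^22^\Delta$.

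The upper bound has since been improved by constant factors. For connected graphs and $\Delta\ge29$, Bensmail et al. [3] obtained $(\Delta-3)(\Delta-1)2^\Delta+2$. Clow and Stacho [5] obtained $(\ln2+o(1))\Delta^22^\Delta$ for connected graphs and twice that in general. The latter is listed as the best general bound in July 2026 [4].

For mixed graphs, Das, Nandi and Sen [6] proved the lower bound $k^{\Delta/2}$. For connected graphs and $\Delta\ge5$ they proved the upper bound $2(\Delta-1)^kk^{\Delta-1}+2$. See [7] for 2-edge-coloured graphs. The bound of [13] does not help in this regime, because its constant is superexponential in $d$.

### New results

Throughout, $C$ and the constants in $O(\cdot)$ are absolute unless stated otherwise.

**Theorem 1.** Let $r\ge2$, and suppose that $\chi_a(G)\le r$ for all $G\in\mathcal F$. Then for every $k\ge2$,
$$k^{D(\mathcal F)}\le\lambda_{\mathcal F}(k)\le Cr^{21}k^{D(\mathcal F)}.$$
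The same bounds hold for universal targets of $(m,n)$-mixed graphs with $2m+n=k$.

This proves the conjecture for every real density and extends it to mixed graphs. It is new even for integer densities, where it replaces the factor $r^{\Theta(d)}$ of [13] by a fixed polynomial in $r$.

**Theorem 2.** For all $\Delta\ge1$ and $k\ge2$,
$$k^{\Delta/2}\le\lambda_{\mathcal G_\Delta}(k)\le C\Delta^4(\log k)^2\,k^{\lceil\Delta/2\rceil}.$$
The same bounds hold for universal targets of $(m,n)$-mixed graphs with $2m+n=k$.

**Corollary 3.**

1. The maximum oriented chromatic number over $\mathcal G_\Delta$ lies between $2^{\Delta/2}$ and $C\Delta^42^{\Delta/2}$.
2. Every orientation of a graph $G$ has oriented chromatic number at most $C\chi_a(G)^7\,2^{D(G)}$.

Part 1 closes the exponential gap left in [17]. For large $\Delta$ it also improves the bound $O(e^{\Delta/2})$ of Gunderson and Nir [10] for randomly oriented random $\Delta$-regular graphs.

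### Method

Part of our method resembles the argument of Bensmail et al. [3]. They combine two tools: the *push* operation, which reverses all arcs at a vertex, and a random target with an extension property that is applied one vertex at a time, as in [17]. Recording the pushes costs a factor of 2 in the order of the target [16].

Algebraically, pushing adds $x_u+x_v\in\mathbb Z_2$ to the state of the edge $uv$. We give each vertex several independent *partial pushes*, which act on an edge according to the colour of its other end. The partial pushes come from a short random list with an extension property. Choosing them one vertex at a time, we make every edge colouring push-equivalent to the zero colouring. The target then only has to record the pushes. This is done in Section 3 and proves Theorem 2.

For Theorem 1, some edges must be shared between their ends in unequal proportions. These edges can be assumed to form a forest. Section 4 handles this forest with an overhead independent of $k$.

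## 2. Preliminaries

A *scheme* for $\mathcal F$ over an alphabet $\Sigma$ consists of a finite set $X$ of labels, a map $\tau:X\to\mathbb N$, and a decoder $f:X^2\to\Sigma$, with the following property. Every $G\in\mathcal F$ has a proper vertex colouring $c$ such that, for every $\gamma:E(G)\to\Sigma$, some $\psi:V(G)\to X$ satisfies $\tau\circ\psi=c$ and
$$f(\psi(u),\psi(v))=f(\psi(v),\psi(u))=\gamma(uv)\qquad(uv\in E(G)).$$
The *size* of the scheme is $|X|$. In our schemes, $c(v)$ is simply a field of the label of $v$. The decoder is defined arbitrarily on pairs that never occur on an edge.

**Lemma 4.** A scheme of size $N$ over an alphabet of size at least $k$ gives a universal target of order $N$ for $(m,n)$-mixed graphs whenever $2m+n=k$. In particular, $\lambda_{\mathcal F}(k)\le N$.

*Proof.* Identify $k$ of the symbols with the states of an edge as seen from one end. For labels $x,y$ with $\tau(x)<\tau(y)$, join $x$ to $y$ by an edge whose state, seen from $x$, is $f(x,y)$. Omit the edge if that symbol is unused.

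Given a mixed graph on $G$, let $\gamma(uv)$ be the state of $uv$ seen from the end with smaller $c$. The resulting $\psi$ is a homomorphism. ∎

Schemes multiply. Taking pairs of labels turns schemes of sizes $N_1,N_2$ over $\Sigma_1,\Sigma_2$ into a scheme of size $N_1N_2$ over $\Sigma_1\times\Sigma_2$.

The next lemma is standard. For $b=1$ it is Hakimi's theorem [14] that $G$ has an orientation with all out-degrees at most $\lceil D(G)\rceil$.

**Lemma 5.** Let $b\ge1$ and $L\ge bD(G)$ be integers. There are nonnegative integers $a(v,e)$, for $v\in e\in E(G)$, such that

- $a(u,uv)+a(v,uv)=b$ for every edge $uv$;
- $\sum_{e\ni v}a(v,e)\le L$ for every vertex $v$;
- the *split* edges, those for which both shares are positive, form a forest.

*Proof.* Take $b$ copies of each edge and $L$ copies of each vertex. An edge set $E'$ with set of ends $V'$ satisfies $b|E'|\le L|V'|$. By Hall's theorem, the edge copies can be matched to distinct copies of their ends. This gives the first two properties.

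Choose such shares with the fewest split edges. Suppose that split edges form a cycle $v_1\dots v_s$. Increase each $a(v_i,v_iv_{i+1})$ and decrease each $a(v_{i+1},v_iv_{i+1})$ by the minimum of the latter numbers. This preserves all sums and reduces the number of split edges, a contradiction. ∎

A proper vertex colouring $c$ of an oriented graph is *separating* if $c(v)\ne c(w)$ whenever $u\to v$ is an arc and $w\ne v$ is a neighbour of $u$. Up to reversing arcs, these are the out-colourings of [13], and the next lemma is a variant of a lemma there.

**Lemma 6.** If $\chi_a(G)\le r$, then every orientation of $G$ with out-degrees at most $r$ has a separating colouring with $3r^3$ colours.

*Proof.* Let $V_1,\dots,V_r$ be the classes of an acyclic colouring. Say that distinct $v,w\in V_i$ *conflict* if some vertex $u$ is adjacent to both and sends an arc to at least one of them. We bound the number of conflicts inside a set $S\subseteq V_i$.

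Directed paths $w\to u\to v$ account for at most $r^2|S|$ conflicts.

For the other conflicts, both arcs leave $u$. Fix $j\ne i$. Let $n_u$ be the number of out-neighbours of $u$ in $S$, and let $U=\{u\in V_j:n_u\ge1\}$. The edges between $U$ and $S$ form a forest, so $\sum_{u\in U}(n_u-1)\le|S|$. Hence $\sum_{u\in U}\binom{n_u}{2}\le r|S|/2$.

Thus every subgraph of the conflict graph on $V_i$ has average degree at most $2r^2+r(r-1)<3r^2$. Greedy colouring splits each $V_i$ into $3r^2$ conflict-free classes. ∎

## 3. Partial pushes

Fix integers $k\ge2$, $d\ge1$ and $1\le h\le q$. With $\varphi$ denoting Euler's function, put
$$t=1+\left\lfloor\frac{3k}{\varphi(k)}\ln\!\left(\binom qh k^{dh}\right)\right\rfloor. \tag{1}$$

The following lemma is our extension property. Over fields, such lists are a form of lossless rank condenser, and their existence by random choice is known [9, 11]. We need them over $\mathbb Z_k$.

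**Lemma 7.** For each $1\le j\le d$ there are $q\times j$ matrices $W_{j,1},\dots,W_{j,t}$ over $\mathbb Z_k$ with the following property. If a $j\times q$ matrix $Q$ has a right inverse and at most $h$ nonzero columns, then $QW_{j,i}$ is invertible for some $i$.

*Proof.* Choose the matrices independently and uniformly, and fix $Q$. The map $W\mapsto QW$ is a surjective group homomorphism, so each $QW_{j,i}$ is a uniform $j\times j$ matrix. It is invertible exactly when it is invertible modulo every prime $p\mid k$. This has probability
$$\prod_{p\mid k}\prod_{s=1}^{j}(1-p^{-s})\ \ge\ \frac{\varphi(k)}{k}\prod_{s\ge2}\zeta(s)^{-1}\ \ge\ \frac{\varphi(k)}{3k},$$
because $\sum_{s\ge2}\ln\zeta(s)\le\sum_{s\ge2}(\zeta(s)-1)=1$.

There are at most $\binom qh k^{dh}$ choices of $Q$. The probability that the list fails for one of them is at most $\binom qh k^{dh}\exp(-t\varphi(k)/(3k))<1$. ∎

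Fix these lists, independently of any graph. Let $W_{0,i}$ be the matrix with no columns. Its product with the empty vector is zero.

**Lemma 8.** Let $G$ be oriented with out-degrees $d_v\le d$. Let $c:V(G)\to[q]$ be a separating colouring that takes at most $h$ values on each neighbourhood. Then there are indices $i_v\in[t]$ such that the matrices $W_v=W_{d_v,i_v}$ have the following property. For every $\gamma:E(G)\to\mathbb Z_k$ there are vectors $x_v\in\mathbb Z_k^{d_v}$ with
$$\gamma(uv)=(W_ux_u)_{c(v)}+(W_vx_v)_{c(u)}\qquad\text{for all }uv\in E(G). \tag{2}$$

*Proof.* Let $A_v$ be the $E(G)\times[q]$ matrix with a 1 in position $(vw,c(w))$ for each neighbour $w$ of $v$, and zeros elsewhere. It has at most $h$ nonzero columns.

For any choice of $q\times d_v$ matrices $W_v$, the coefficient matrix $B$ of (2) consists of the blocks $A_vW_v$ placed side by side. It is square, because $\sum_v d_v=|E(G)|$. We must make it invertible.

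First ignore the lists. Give $W_v$ one column for each arc $v\to w$, namely the unit vector with its 1 in position $c(w)$. Consider (2) for an arc $u\to v$. The out-neighbours of $u$ have distinct colours, so the first term is the coordinate of $x_u$ belonging to this arc. The second term is zero, because $c(u)$ differs from the colour of every out-neighbour of $v$. So $B$ is a permutation matrix.

We now replace the matrices $W_v$ by members of the lists, one vertex at a time, keeping $B$ invertible. Vertices with $d_v=0$ need no replacement.

Let $v$ be the next vertex. Let $P$ consist of the $d_v$ rows of $B^{-1}$ that correspond to the coordinates of $x_v$, and put $Q=PA_v$. Then $QW_v=I$, and $Q$ has at most $h$ nonzero columns. By Lemma 7, some $W'=W_{d_v,i}$ makes $QW'$ invertible.

Let $B'$ be the coefficient matrix after replacing $W_v$ by $W'$. The matrix $B^{-1}B'$ agrees with the identity outside the block column of $v$, and its diagonal block in that column is $QW'$. Hence $\det(B^{-1}B')=\det(QW')$ is a unit, and $B'$ is invertible. ∎

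Label $v$ by $(c(v),d_v,i_v,x_v)$. By (2), the labels of $u$ and $v$ determine $\gamma(uv)$. The number of possible labels is at most
$$qt\sum_{j=0}^{d}k^j\le 2qt\,k^d. \tag{3}$$

If $k$ has $\omega$ distinct prime factors, then
$$\frac{k}{\varphi(k)}\le\prod_{i=2}^{\omega+1}\frac{i}{i-1}=\omega+1\le2\log k.$$

**Proof of the upper bound in Theorem 2.** Let $G\in\mathcal G_\Delta$. By Lemma 5, orient $G$ with out-degrees at most $d=\lceil\Delta/2\rceil$. Greedily colour $G$ with $q=\Delta^2+1$ colours so that distinct vertices at distance at most two get different colours. This colouring is separating.

With $h=\Delta$, equation (1) gives $t=O(\Delta^2(\log k)^2)$. Apply (3) and Lemma 4. ∎

The constants here are moderate. For $k=2$ and $\Delta=29$, bound (3) is below $1.7\cdot10^{11}$, whereas the bound quoted from [3] exceeds $3.9\cdot10^{11}$.

For an integer $r\ge2$ and a real number $0<D\le r-1$, let $\mathcal F(r,D)$ be the class of all graphs $G$ with $\chi_a(G)\le r$ and $D(G)\le D$.

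**Proposition 9.** The class $\mathcal F(r,D)$ has a scheme over $\mathbb Z_k$ of size $O\big(r^7(\log k)^2k^{\lceil D\rceil}\big)$. If $k\le2r$, this is $O(r^9k^D)$.

*Proof.* Use Lemmas 5 and 6, and take $d=\lceil D\rceil$ and $h=q=3r^3$. Then $t=O(r^4(\log k)^2)$, and (3) gives the first bound. The second follows from $k^{\lceil D\rceil}\le2r\,k^D$ and $(\log 2r)^2=O(r)$. ∎

## 4. Removing the ceiling

**Proposition 10.** For every $b\ge1$, the class $\mathcal F(r,D)$ has a scheme over $\{0,1\}^b$ of size $O(r^{12}2^{bD})$.

*Proof.* Put $L=\lceil bD\rceil$, so that $L\le(r-1)b$. Each label will consist of a *tag* with $O(r^{12})$ possible values and a *body* of exactly $L+8$ bits. This gives the stated size. The decoder knows $r$, $b$, $L$ and the lists of Lemma 7.

Fix $G\in\mathcal F(r,D)$ and $\gamma:E(G)\to\{0,1\}^b$.

### Step 1. Edges outside a forest

Take shares $a(v,e)$ from Lemma 5. Let $T$ be the forest on $V(G)$ formed by the split edges, and root each component. Orient each edge of $T$ from child to parent. Orient every other edge away from the end whose share is $b$.

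Let $d_v$ be the out-degree of $v$ in $G-E(T)$. Since $d_vb\le L$, we have $d_v\le r-1$, so all out-degrees in $G$ are at most $r$. Lemma 6 gives a separating colouring $c$ of $G$ with $q=3r^3$ colours. It is also separating for $G-E(T)$. None of these choices depends on $\gamma$.

Apply Lemma 8 to $G-E(T)$ over $\mathbb Z_2$, with $d=r$ and $h=q$. This gives indices $i_v\in[t]$, where $t=O(r^4)$. Solve (2) separately for each of the $b$ bit positions of $\gamma$. Let $X_v$ be the concatenation of the $b$ solution vectors at $v$. It has $d_vb$ bits.

The data $(c(v),d_v,i_v,X_v)$ at the two ends of an edge outside $T$ determine its colour.

### Step 2. New shares on the forest

We cannot afford to write down the numbers $a(v,e)$. We replace them by shares that have short descriptions and leave some room to spare. Put
$$\sigma(s)=2\lfloor\log s\rfloor+7.$$

Working from the leaves upwards, we define integers $s_v,\rho_v$ and declare some vertices *active*. Let $K(v)$ be the set of active children of $v$, and put
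$$s_v=1+\sum_{w\in K(v)}s_w,\qquad \rho_v=b+d_vb+\sum_{w\in K(v)}\rho_w-L.$$
The vertex $v$ is active if it is not a root and $\rho_v>\sigma(s_v)$.

The following hold:

- (a) $\rho_v\equiv-s_vL\pmod b$.
- (b) If $v$ has parent $u$, then $\rho_v\le a(u,uv)<b$.
- (c) If $v$ is a root, then $\rho_v\le b$.

Statement (a) is immediate by induction. For the others, assume (b) for the children of $v$. Then $d_vb+\sum_{w\in K(v)}\rho_w$ is at most the total share of $v$ in all edges other than its parent edge. This total is at most $L-a(v,uv)$ if $v$ has parent $u$, and at most $L$ if $v$ is a root. This gives (b) and (c), where $a(u,uv)<b$ because $uv$ is split.

For active $v$, put $\ell_v=\rho_v-\sigma(s_v)$. This is the number of bits that the parent will hold for the edge to $v$. By (a) and (b),
$$1\le\ell_v<b,\qquad \ell_v=\big((-s_vL)\bmod b\big)-\sigma(s_v). \tag{4}$$
So the decoder can compute $\ell_v$ from $s_v$. Also, (b) gives $\sum_{w\in K(v)}\ell_w\le L$ for every $v$.

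The number of bits that $v$ itself will hold for its parent edge is
$$p_v=\begin{cases}0&\text{if $v$ is a root},\\ b-\ell_v&\text{if $v$ is active},\\ b&\text{otherwise}.\end{cases}$$
In all three cases $p_v\le b-\rho_v+\sigma(s_v)$. Substituting the definition of $\rho_v$ gives
$$d_vb+\sum_{w\in K(v)}\ell_w+p_v\ \le\ L+\sigma(s_v)-\sum_{w\in K(v)}\sigma(s_w). \tag{5}$$

We next use a heavy-path decomposition [19], a standard tool for labelling trees (see, for example, [2]). If $K(v)\neq\emptyset$, choose $v^*\in K(v)$ with $s_{v^*}$ largest and call it *heavy*. The other active children are *light*, and $K'(v)$ denotes the set of them. We claim that
$$\sigma(s_v)-\sum_{w\in K(v)}\sigma(s_w)+\sum_{w\in K'(v)}(\sigma(s_w)-2)\ \le\ 7. \tag{6}$$

If $K(v)$ is empty, the left side is $\sigma(1)=7$. Otherwise let $M=|K'(v)|$. The left side equals $\sigma(s_v)-\sigma(s_{v^*})-2M$. This is at most 2, because $s_v\le(M+2)s_{v^*}\le2^{M+1}s_{v^*}$.

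### Step 3. Edges to light children

A light child must tell the decoder which of its parent's records belongs to it. We make room for this index by storing part of each edge colour in a sorted list at the parent. The gap encoding of the list and the integer code below are classical [8].

Partition $K'(v)$ into as few groups as possible so that $\sum\ell_w\le b$ in each group. At most one group has sum at most $b/2$, since two such groups could be merged. So there are at most $2L/b+1\le2r$ groups. Number them.

Consider a group with $M$ members, and put $\mu=\lceil\log M\rceil$. Every member has $\ell\ge1$, so each member $w$ satisfies
$$p_w=b-\ell_w\ge M-1\ge\mu.$$
We can therefore cut $\gamma(vw)$ into three consecutive strings $y_w,y'_w,y''_w$, of lengths $\ell_w$, $p_w-\mu$ and $\mu$.

Read $y''_w$ as a binary integer, equal to 0 if $\mu=0$. Order the members as $w_1,\dots,w_M$ so that these integers satisfy $\nu_1\le\dots\le\nu_M$. Put $\nu_0=0$, and note that $\nu_M+1\le2^\mu\le2M$.

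The child $w_j$ holds the string $\beta_{w_j}$ consisting of $y'_{w_j}$ followed by $j-1$ written in $\mu$ bits. Its length is exactly $p_{w_j}$.

For $w_j$, the parent $v$ holds a *record* with four consecutive parts:

1. a single 1;
2. $\nu_j-\nu_{j-1}$ ones, followed by a 0;
3. $\lfloor\log s_{w_j}\rfloor$ zeros, followed by the binary expansion of $s_{w_j}$;
4. the string $y_{w_j}$.

Part 3 has $\sigma(s_{w_j})-6$ bits. The *block* of the group consists of its records in order, followed by a 0. Its length is
$$\sum_{j=1}^M\big(\ell_{w_j}+\sigma(s_{w_j})-4\big)+\nu_M+1\ \le\ \sum_{j=1}^M\big(\ell_{w_j}+\sigma(s_{w_j})-2\big).$$

The *directory* $R_v$ consists of the blocks in order, followed by one more 0. Thus
$$|R_v|\le1+\sum_{w\in K'(v)}\big(\ell_w+\sigma(s_w)-2\big). \tag{7}$$

The directory can be parsed from left to right without knowing its length. Parts 2 and 3 of a record are self-delimiting, and part 3 determines the length of part 4 by (4). A 0 after a record ends a block, and a 0 in place of a new block ends the directory.

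### Step 4. Edges to heavy children

The body of $v$ is the concatenation
$$X_v\,R_v\,z_v,\qquad\text{where } z_v=\alpha_v\,0\cdots0\,\beta_v.$$
Here $\beta_v$ has $p_v$ bits. The string $\alpha_v$ has $\ell_{v^*}$ bits if $v$ has a heavy child, and is empty otherwise. By (5), (6) and (7),
$$|X_v|+|R_v|+|\alpha_v|+|\beta_v|\le L+8.$$
We choose the number of zeros in $z_v$ so that the body has exactly $L+8$ bits.

For a root, $\beta_v$ is empty. For an inactive non-root, let $\beta_v$ be the colour of its parent edge. For a light vertex, $\beta_v$ was defined in Step 3. It remains to choose $\alpha_v$ and $\beta_w$ whenever $w=v^*$. The decoder will not know their lengths.

For a string $z$, let $\operatorname{pre}(z)$ be the first $b$ bits of $z0^b$, and let $\operatorname{suf}(z)$ be the last $b$ bits of $0^bz$. Writing $\oplus$ for bitwise addition modulo 2, we require
$$\operatorname{pre}(z_v)\oplus\operatorname{suf}(z_w)=\gamma(vw)\qquad\text{whenever }w=v^*. \tag{8}$$

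The string $\alpha_v$ occupies exactly the first $\ell_w$ positions of $\operatorname{pre}(z_v)$. The string $\beta_w$ occupies exactly the last $b-\ell_w$ positions of $\operatorname{suf}(z_w)$. All lengths are already fixed, so (8) separates into two conditions.

- In the first $\ell_w$ positions, $\operatorname{suf}(z_w)$ contains only zeros and bits of $\alpha_w$. These positions prescribe $\alpha_v$ in terms of $\gamma(vw)$ and $\alpha_w$.
- In the last $b-\ell_w$ positions, $\operatorname{pre}(z_v)$ contains only zeros and bits of $\beta_v$. These positions prescribe $\beta_w$ in terms of $\gamma(vw)$ and $\beta_v$.

Each undetermined string is prescribed exactly once. Define the strings $\alpha$ from the leaves upwards, and the remaining strings $\beta$ from the roots downwards. Then all the equations (8) hold.

### Step 5. Tags and decoding

The tag of $v$ contains:

- $c(v)$, $d_v$ and $i_v$;
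- the colour $c$ of its parent, or 1 if $v$ is a root;
- its role: root, inactive non-root, heavy, or light with a given group number.

There are at most $q^2\,r\,t\,(2r+3)=O(r^{12})$ tags.

Suppose the decoder receives the labels of two adjacent vertices. In each body it locates $X_v$ using $d_v$, parses $R_v$, and so finds $z_v$.

Since $c$ is separating and edges of $T$ point to parents, the parent of a non-root is its only neighbour with the recorded parent colour. So the tags reveal whether the edge lies in $T$ and, if it does, which end is the child.

If the edge is not in $T$, the decoder uses Step 1. Otherwise let $w$ be the child and $v$ the parent.

- If $w$ is inactive, the colour is the last $b$ bits of its body.
- If $w$ is heavy, the colour is given by (8).
- If $w$ is light, its group number identifies a block of $R_v$, and hence $M$ and $\mu$. The last $\mu$ bits of the body of $w$ give its index $j$. The block gives $\ell_w$, $y_w$ and $\nu_j$, hence also $y''_w$. The last $b-\ell_w$ bits of the body of $w$ are $\beta_w$, which gives $y'_w$. The colour is $y_wy'_wy''_w$.

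In every case the decoder recovers the edge colour. ∎

## 5. Completing the proofs

**Lower bounds in Theorems 1 and 2.** This is the counting argument of [13]. Let $H$ be a universal target, and let $G'$ be a nonempty subgraph of a member of $\mathcal F$. A map $V(G')\to V(H)$ is a homomorphism for at most one of the $k^{|E(G')|}$ assignments of states to the edges of $G'$. Hence $|V(H)|^{|V(G')|}\ge k^{|E(G')|}$.

Taking the supremum over $G'$ gives $|V(H)|\ge k^{D(\mathcal F)}$. For Theorem 2, note that $D(\mathcal G_\Delta)=\Delta/2$. ∎

**Upper bound in Theorem 1.** Let $D=D(\mathcal F)\le r-1$. If $D=0$, one vertex suffices. Otherwise $\mathcal F\subseteq\mathcal F(r,D)$. If $k\le2r$, apply Proposition 9 and Lemma 4.

If $k>2r$, put
$$b=\lfloor\log(k/r)\rfloor\ge1,\qquad k_0=\lceil k/2^b\rceil.$$
Then $r\le k_0\le2r$ and
$$k\le k_02^b\le k+2^b\le(1+1/r)k.$$

Multiply the scheme of Proposition 9 over $\mathbb Z_{k_0}$ by the scheme of Proposition 10 over $\{0,1\}^b$. The product has an alphabet of size at least $k$. Its size is
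$$O(r^9k_0^D)\cdot O(r^{12}2^{bD})=O\big(r^{21}(1+1/r)^Dk^D\big)=O(r^{21}k^D),$$
since $D<r$. Lemma 4 completes the proof, for mixed graphs as well. ∎

**Proof of Corollary 3.** Take $(m,n)=(1,0)$, so that $k=2$. In part 1, the upper bound is Theorem 2, and the lower bound is that of [17]. Part 2 is trivial for edgeless graphs. Otherwise it follows from Proposition 9 and Lemma 4, with $r=\chi_a(G)$ and $D=D(G)$. ∎

## 6. Remarks

**Irrational densities occur.** For $\Delta\ge3$, every real $D\in[1,\Delta/2]$ is the density of a subclass of $\mathcal G_\Delta$. Start with a $\Delta$-regular graph of girth at least $g$, and delete edges one at a time until the density is at most $D$. Before each deletion, a densest subgraph contains a cycle and so has at least $g$ vertices. Each deletion therefore lowers the density by at most $1/g$. The graphs obtained for $g=3,4,\dots$ form the required class.

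**A polynomial factor in Theorem 1 is necessary.** Subdivide each edge of $K_{r-1}$ once. The resulting graph has $\chi_a\le r$ and density below 2. Colour the two halves of each original edge differently. The $r-1$ original vertices must then have distinct images under any homomorphism. So for $k=2$ the factor multiplying $k^D$ must be at least $(r-1)/4$.

**What remains open.** I have not optimised the exponents 21 and 4. In particular, the proofs do not decide whether the maximum oriented chromatic number over $\mathcal G_\Delta$ is $\Theta(2^{\Delta/2})$.
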